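\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\kbar{\bar k}
\def\fs{f_\ast}
\def\fran{f_\ast^{\rm ran}}
\def\Rb{\mathbf R}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}
\title{The Cost of a Nucleus in Bootstrap Percolation on Metric Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bootstrap percolation on directed metric graphs in $d\ge2$
dimensions, with fixed mean degree and quorum, as the number $N_\lambda$ of
nodes within one connectivity range grows. We prove that a graph of size
$N=\exp(\xi N_\lambda)$ has a sharp ignition threshold $\fs(\xi)$, given by a
variational formula. We then find both ends of this curve, including the
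leading constants. For small $\xi$, the threshold lies below that of the
random graph by a multiple of $\xi^{4/(8-d)}$ if $d\le7$, and equals it if
$d\ge8$. For large $\xi$, it tends to an equal-area value. When that value is
positive, the approach is exponential in $d=2$ and of order $\xi^{-1/(d-2)}$
in $d\ge3$. When the mean degree exceeds twice the quorum, the threshold
vanishes at a finite $\xi$. These laws replace the heuristic laws $\xi^{1/2}$
and $1/\xi$ of Tlusty and Eckmann.
\end{abstract}
\maketitle

\subsection{Introduction}

A culture of neurons responds abruptly to stimulation. Once the fraction $f$
of externally excited neurons passes a critical value $\fs$, nearly the whole
culture fires \cite{Cohen}. The measurements are well described by bootstrap
percolation \cite{CLR} on a directed random graph, where a node fires when $m$
of its inputs have fired. A real culture, however, lies in a plane, and its
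links have a finite range $\lambda$.

Tlusty and Eckmann \cite{TE} explained why the geometry can be invisible. A
metric graph ignites below the random graph threshold $\fran$ only if it
contains a \emph{nucleus}, and nuclei are rare. They estimated the probability
of a nucleus by a Gaussian count of the excited nodes in one ball of radius
$\lambda$, which holds about $N_\lambda$ nodes. This gave a crossover size
with $\log N_\ast\propto N_\lambda$. In terms of $\xi=\log N/N_\lambda$, it
gave $\fran-\fs\propto\xi^{1/2}$ for small $\xi$ and $\fs\propto1/\xi$ for
large $\xi$. The estimate is heuristic, and it fixes the size and shape of the
nucleus in advance. Two questions remain: (i) Is there a limiting curve
$\fs(\xi)$, and what is it? (ii) What are its true laws in the effectively
random and effectively metric regimes?

The closest rigorous work concerns the Gilbert graph, in which all nearby
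nodes are linked and the degree grows like $\log N$ \cite{BS,FS}. In the
plane, Falgas-Ravry and Sarkar \cite{FS} found when a large outbreak spreads.
They gave a sufficient condition for one to occur, and conjectured that it is
necessary. For spatial graphs of fixed mean degree, nucleation and a
metastable phase have been described by simulation and approximate theory
\cite{Zhang}. Without geometry, exact rates for unlikely outbreaks are known
\cite{AK}. In the related random-field Ising model, nucleation by rare
disorder has been treated by physical arguments \cite{MS,NBT}, and $8$ has
been proposed as the upper critical dimension of the spinodal \cite{DS}.

We answer both questions for graphs of fixed mean degree. The cost of a
nucleus is an entropy, which accounts for fluctuations of the positions, the
links and the initial excitation together. Near $\fran$ the cost is that of a
faint fluctuation much wider than $\lambda$. Near the point where flat fronts
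stop, it is that of a long tail of slightly favorable medium, which pushes a
curved front outwards.

\subsection{The model and the results}

Lengths are measured in units of $\lambda$. The nodes form a Poisson process
of intensity $\rho=N_\lambda$ on the torus $(\Rb/L\mathbf Z)^d$, with $d\ge2$
and $L$ an integer, and $N=\rho L^d$. A link from $y$ to $x$ is present with
probability $\kbar J(x-y)/\rho$, independently of the others. The function
$J\ge0$ is $C^2$, radial, nonincreasing in $|x|$, supported in the unit ball,
and has integral $1$. Each node is initially on with probability $f$. Any
other node turns on for good once $m\ge2$ of its inputs are on. Let $\Phi$ be
the final number of firing nodes divided by $N$. We keep $J,\kbar,m$ fixed.

We write $Ju$ for $J*u$, and $B_r$ for the ball of radius $r$ about the
origin. The sign $\sim$ means that the ratio tends to $1$. The constant $C$
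may change from line to line.

\subsubsection{Random graphs}

Without geometry, the final fraction is the least fixed point of
\[
F(v)=F_f(v)=f+(1-f)\Psi(v),\qquad
\Psi(v)=\Pr(\mathrm{Poisson}(\kbar v)\ge m).
\]
Put $Q(s)=\inf\{v\ge0:F(v)\ge s\}$. We have
$F(v)-v=(1-\Psi(v))(f-\varphi(v))$, where $\varphi=(v-\Psi)/(1-\Psi)$. The sign
of $\varphi'$ is that of $(1-\Psi)/\Psi'-(1-v)$. This function is strictly
convex, because its first term is a nonconstant polynomial in $1/v$ with
positive coefficients. We assume throughout that it is negative somewhere,
which says exactly that the random graph has a jump.

Then $\varphi$ has one local maximum and one local minimum, both
nondegenerate. The maximum is at a point $a_\ast$, and its value is $\fran$.
Let $a=a(f)$ and $c=c(f)$ be the least and greatest fixed points of $F$. They
coincide for $f>\fran$. On an interval of $f$ ending at $\fran$ there are
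three fixed points $a<b<c$. There $a<a_\ast<b$, both $F'(a)$ and $F'(c)$ are
less than $1$, and $b$ decreases with $f$. On this interval the area
\[
\Delta(f)=\int_a^c(F(v)-v)\,dv=\int_a^c(s-Q(s))\,ds
\]
has derivative $\int_a^c(1-\Psi)>0$, and it is positive near $\fran$. Let
$f_M$ be its positive zero, the Maxwell point. If there is none, then
$\Delta>0$ on $(0,\fran)$, and we set $f_M=0$. The role of this equal-area
point is familiar from spatially coupled recursions \cite{Yedla}.

\subsubsection{Metric graphs}

We shall see that each node can be given a uniform mark $s\in[0,1]$, so that
it fires, up to a small error, when the local firing density $v$ satisfies
$s\le F(v)$. A favorable region has a surplus of marked nodes. Accordingly, an
\emph{excess} is a bounded measurable function $h\ge0$ on $\Rb^d\times[0,1]$
with compact support. Its cost and its dynamics are
\begin{align*}
H(h)&=\iint\ell(h)\,dx\,ds,\qquad \ell(h)=(1+h)\log(1+h)-h,\\
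T_{f,h}v(x)&=\int J(x-y)\int_0^{F_f(v(y))}(1+h(y,s))\,ds\,dy .
\end{align*}
The iterates $T_{f,h}^t0$ increase to the \emph{field} $v^h\ge a$, which is
the least nonnegative solution of $v\ge T_{f,h}v$. We say that $h$
\emph{ignites} if $v^h(x)$ does not tend to $a$ as $|x|\to\infty$. For
$0<f<\fran$ define
\be\label{Gamma}
\Gamma(f)=\inf\{H(h):h\text{ ignites at }f\},\qquad
\fs(\xi)=\sup\{f:\Gamma(f)>\xi\},
\ee
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{theorem}\label{T1}
Let $0<f<1$, and let $\rho,L\to\infty$ with $(\log N)/\rho\to\xi\in[0,\infty)$.
Then, in probability, $\Phi\to a(f)$ if $f<\fs(\xi)$, and $\Phi\to c(f)$ if
$f>\fs(\xi)$.
\end{theorem}

Thus the crossover size satisfies $\log N_\ast\sim\Gamma(f)N_\lambda$ at every
continuity point $f>f_M$ of the monotone function $\Gamma$.

To describe the random end, put
\[
\beta=\tfrac12F_{\fran}''(a_\ast)>0,\qquad \chi=1-\Psi(a_\ast),\qquad
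D=\frac1{2d}\int|x|^2J(x)\,dx .
\]
With $\cG=(1-\nabla^2)^{-1}$, define a constant that depends only on $d$:
\be\label{Kd}
K_d=\inf\Bigl\{\frac{I(\zeta)}{\|\cG\zeta\|_2}:\
\zeta\in C_c^\infty,\ \zeta\ge0,\ \zeta\ne0\Bigr\},\qquad
I(\zeta)=\int\frac{\zeta^2}{4\cG\zeta}.
\ee

\begin{theorem}\label{T2}
If $d\le7$, then $K_d>0$ and, as $f\uparrow\fran$,
\[
\Gamma(f)\sim\frac{K_d^2D^{d/2}}{2a_\ast\beta^2}
\bigl[4\beta\chi\,(\fran-f)\bigr]^{(8-d)/4}.
\]
If $d\ge8$, then $\inf_f\Gamma(f)>0$, so $\fs(\xi)=\fran$ for all small $\xi$.
\end{theorem}

To describe the metric end, suppose that $f_M>0$, and mark quantities at $f_M$
by a subscript $M$. Let $j$ be the marginal of $J$ on one coordinate, and put
\[
\bar j(z)=\int_z^\infty j(t)\,dt,\qquad \gamma(z)=\int_z^\infty t\,j(t)\,dt .
\]
We use a theorem of Ermentrout and McLeod \cite{EM}. Let $j$ be an even
probability density with integrable derivative. Let $F$ be smooth with $F'>0$
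and exactly three fixed points, all nondegenerate, the outer two stable. Then
$\partial_tv=-v+j*F(v)$ has a monotone front joining the outer fixed points,
unique up to translation, and its speed is zero exactly when $\Delta=0$.
Applying $F_M$ to this front gives a decreasing solution of $U=F_M(j*U)$ from
$c_M$ to $a_M$, unique up to translation. Let $Y(s)$ be the point where $U=s$,
and put
\be\label{sigma}
\sigma=\frac12\int_{a_M}^{c_M}\!\!\int_{a_M}^{c_M}
\gamma\bigl(Y(s)-Y(s')\bigr)\,ds\,ds'>0,\qquad
S=2\int_a^c(c-v)F(v)\,dv .
\ee
The number $\sigma$ is the surface tension of the front.

\begin{theorem}\label{T3}
(a) If $f_M>0$, then as $f\downarrow f_M$,
\[
\Gamma(f)\sim\frac{\pi\sigma^2}{S_M}\log\frac1{\Delta(f)}\quad(d=2),\qquad
\Gamma(f)\sim\frac{|B_1|(d-1)^{d-1}\sigma^d}{(d-2)\,S_M\,\Delta(f)^{d-2}}
\quad(d\ge3).
\]
(b) If $F_0$ has three fixed points and $\Delta(0)>0$, and in particular if
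$\kbar>2m$, then $\xi_0=\Gamma(0+)$ is finite. Hence $\fs(\xi)=0$ exactly when
$\xi\ge\xi_0$.
\end{theorem}

The proofs of Theorems \ref{T2} and \ref{T3} are deterministic and do not use
Theorem \ref{T1}.

\subsection{Nuclei in infinite space}

Since $1+h\le C+\ell(h)$, the integral of $1+h$ over any ball of radius $2$ is
bounded in terms of $H=H(h)$. So are the iterates $T_{f,h}^t0$ and their
Lipschitz constants. For $0<\eta\le1$ we often split $h=h'+h''$, where
$h'=h\one_{h\le\eta}$. From $\ell''(h)=1/(1+h)$ we get
\be\label{split}
\|h'\|_2^2\le2(1+\eta)H,\qquad \|h''\|_1\le4H/\eta .
\ee

\begin{lemma}\label{Lmono}
If $h$ ignites, then $F$ has three fixed points and $v^h\ge b$ everywhere. The
function $\Gamma$ is positive and nonincreasing, and it decreases strictly
where it is finite.
\end{lemma}

\begin{pf}
We use a reflection argument known from reaction--diffusion equations
\cite{Jones}. Let $h$ be supported over $B_r$. Let $\mathcal H$ be a
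half-space containing $B_r$, and let $x\mapsto x'$ be the reflection in its
boundary. For $x\in\mathcal H$,
\[
Ju(x)-Ju(x')=\int_{\mathcal H}\bigl(J(x-y)-J(x'-y)\bigr)
\bigl(u(y)-u(y')\bigr)\,dy ,
\]
and the first factor is nonnegative. By induction on the iterates,
$v^h(x)\ge v^h(x')$. If $|y|>|x|+2r$, the bisector of $x$ and $y$ misses
$B_r$, so $v^h(x)\ge v^h(y)$. Hence $v^h$ tends to its infimum at infinity.
This limit is a fixed point of $F$, which gives the first claim.

If $H$ is small, (\ref{split}) and $F(a_\ast)<a_\ast$ give
$T_{f,h}a_\ast\le a_\ast$, so $h$ does not ignite. Thus $\Gamma>0$. Now let
$f<f'$, and let $h$ ignite at $f$ with $H\le\Gamma(f)+1$. Its field is bounded
by some $M$, and for $0\le v\le M$,
\[
T_{f',(1-\eta)h}v\ge T_{f,h}v+(f'-f)(1-\Psi(M))-C\eta ,
\]
with $M$ and $C$ independent of $h$. For a fixed small $\eta$, the field of
$(1-\eta)h$ at $f'$ is therefore at least $b(f)>a(f')$. Since $\ell$ is
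convex, $\Gamma(f')\le(1-\eta)\Gamma(f)$.
\end{pf}

The effect of curvature on a front is contained in one identity. Let $w$ be
radial and nonincreasing, with values in $[y,y']$ and limit $y$ at infinity.
Let $X(s)$ be the radius of $\{w>s\}$, so that
$w=y+\int_y^{y'}\one_{B_{X(s)}}ds$. We regard radial functions as functions of
the radius, and put $\kappa(t,r)=1-J\one_{B_r}(t)-J\one_{B_t}(r)$.
Symmetrizing in $s$ and $s'$ gives
\be\label{curv}
\int_y^{y'}\bigl(s-Jw(X(s))\bigr)\,ds
=\frac12\int_y^{y'}\!\!\int_y^{y'}\kappa(X(s),X(s'))\,ds\,ds' .
\ee
For monotone functions of one variable, with $j$ in place of $J$, the same
computation gives zero on the right. For large $t$ and $r$,
\be\label{kappa}
\kappa(t,r)=\frac{d-1}{r}\,\gamma(t-r)+O(r^{-2}).
\ee
Indeed, $\kappa$ and $\gamma$ vanish if $|t-r|\ge1$. Otherwise, for
$z=(z_1,z_\perp)\in B_1$, the condition $|te_1+z|\le r$ reads
$z_1\le r-t-|z_\perp|^2/(2r)+O(r^{-3})$. It remains to use
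$\int J(z_1,z_\perp)z_2^2\,dz_\perp=\gamma(z_1)$, which follows from
$z_2\partial_1J=z_1\partial_2J$ by integration by parts.

\begin{lemma}\label{Linv}
Let $0\le f<\fran$, with three fixed points and $\Delta>0$, and let $y>b$. For
all large $R$, the sequence
\[
v_0(x)=y\min\{1,(R+1-|x|)_+\},\qquad v_{t+1}=\max\{v_t,JF(v_t)\}
\]
has a limit that is everywhere at least $c$. Hence any $v\ge0$ with
$v\ge JF(v)$, and with $v\ge y$ on a ball of radius $R+1$, satisfies $v\ge c$.
\end{lemma}

\begin{pf}
The function $s-Q(s)$ is negative on $(a,b)$ and positive on $(b,c)$. As
$\Delta>0$, we can fix $c'\in(b,c)$ such that
$\int_z^{c'}(s-Q)\ge(c'-z)/C$ for all $z\in[a,c']$. The function
$u=F(\lim v_t)\ge a$ is radial and nonincreasing, and $u\ge F(Ju)$. Since
$F^t(y)\to c$, we have $u>c'$ on $B_{R/2}$ for large $R$.

Suppose that $z=\inf u<c'$, and put $w=\min(u,c')$. Just outside the radius
$X(s)$ we have $s\ge u\ge F(Jw)$, so $Jw(X(s))\le Q(s)$. Now (\ref{curv}) and
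(\ref{kappa}) give $c'-z\le C(c'-z)^2/R$, which is false for large $R$. So
$u\ge c'$ everywhere, and iterating $F$ gives the claim.
\end{pf}

In particular, $\Gamma(f)<\infty$ for $f>f_M$, because $h=1/f$ on a large ball
ignites.

\subsection{Finite graphs}

We now prove Theorem \ref{T1}. ``With high probability'' means with
probability tending to $1$.

\subsubsection{From links to marks}

Let $V(x)=\rho^{-1}\sum J(x-y)$, summed over the nodes $y$ that eventually
fire. For nodes with marks $s_y$, define
\[
\hat Tv(x)=\rho^{-1}\sum_yJ(x-y)\,\one\{s_y\le F(v(y))\}.
\]
The following is a version of Sellke's construction \cite{Sellke}.

\begin{lemma}\label{Lmarks}
The process can be coupled to independent uniform marks so that, with
$\delta=O(1/\rho)$, the following holds. Every node with
$s_x\le F((V(x)-\delta)_+)$ fires. Every node that fires has
$s_x\le F((1+\delta)V'(x))$, where $V'$ is the part of $V$ due to the nodes
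that fired before it. Consequently
\[
\hat T\bigl((V-\delta)_+\bigr)\le V\le\hat T\bigl((1+\delta)V\bigr),
\]
and $V\le w$ for every $w\ge0$ with $w\ge\hat T((1+\delta)w)$.
\end{lemma}

\begin{pf}
Process the firing nodes one at a time. When $y$ is processed, reveal its
links to the nodes that are still off. This does not change the final set.
Give each node $x$ independent unit exponential variables $E_1,\dots,E_m$.
Give the pair $(y,x)$ the weight $-\log(1-\kbar J(x-y)/\rho)$. If $x$ has
received $i-1$ links, declare the current link present when the weight offered
to $x$ since its last link reaches $E_i$. By lack of memory, the links have
the right law.

Put $E=\sum E_i$. A node that is initially off cannot fire before it has been
offered weight $E$. It has fired once it has been offered $E+Cm/\rho$. The
variable $E/\kbar$ has distribution function $\Psi$. Set $q_x=0$ if $x$ is
initially on, and $q_x=E/\kbar$ otherwise. Then $q_x$ has distribution
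function $F$, so we can write $q_x=Q(s_x)$. Each weight lies between
$\kbar J/\rho$ and $(1+\delta)\kbar J/\rho$, which gives both statements about
nodes. The last claim follows by induction on the order of firing.
\end{pf}

Cut the space of positions and marks into cubic \emph{cells} of side $\eps$,
with $1/\eps$ an integer. Let $n_i$ be the number of nodes in cell $i$,
divided by its mean $\rho\eps^{d+1}$. The $n_i$ are independent. For fixed
$t\ge0$,
\be\label{poisson}
\Pr(n_i\ge1+t)=\exp\bigl(-\rho\,[\eps^{d+1}\ell(t)+o(1)]\bigr),
\ee
and the upper bound holds without the $o(1)$. Let $h_i$ be the average of an
excess $h$ over cell $i$.

\begin{lemma}\label{Lcomp}
Fix $f_-<f<f_+$ and $M$. There is $\theta>0$ such that the following holds for
small $\eps$ and then large $\rho$. Suppose that, within distance $2$ of $x$,
the function $v\ge0$, its Lipschitz constant and the integral of $1+h$ are at
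most $M$.

(i) If $n_i\ge1+h_i-\eps$ in that region, then
$\hat T((v-\delta)_+)(x)\ge T_{f_-,h}v(x)$.

(ii) If $n_i\le1+h_i+\eps$ in that region, then
$\hat T((1+\delta)v)(x)\le T_{f_+,h}v(x)-\theta$.
\end{lemma}

\begin{pf}
Choose $\theta$ with $F_{f_-}+4\theta\le F_f\le F_{f_+}-4\theta$ on $[0,M]$.
Within a cell, $s-F(v(y))$ and $J(x-y)$ vary by $O(\eps)$. In (i), every node
is counted in each cell that meets $\{s\le F_{f_-}(v(y))+2\theta\}$. In (ii),
every counted node lies in a cell contained in
$\{s\le F_{f_+}(v(y))-2\theta\}$. Replacing the sum over these cells by the
integral of $J(x-y)(1+h)$ loses $O(\eps)$. The strip of height $2\theta$
contributes at least $2\theta$ to the integral.
\end{pf}

\subsubsection{Atypical cells}

Call a cell \emph{atypical} if $|n_i-1|\ge\eps$. This has probability
exponentially small in $\rho$, while $L^d=e^{O(\rho)}$. Hence there is
$K=K(\eps)$ such that, for each fixed $R$, with high probability no set of
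diameter $R$ contains more than $K$ atypical cells. Also, the expected number
of nodes within a fixed distance of an atypical cell is $o(N)$.

We group these cells in the manner of Aizenman and Lebowitz \cite{AL}. Suppose
that each set of at most $K$ cells is enclosed in a \emph{halo}: a spatial
cube with integer corners, whose side is bounded in terms of the diameter of
the set. Start from single atypical cells, and merge two sets whenever their
halos are within sup-distance $4$. By induction on the number of cells, every
set formed in this way has bounded diameter, so it cannot exceed $K$ cells.
With high probability we therefore end with sets of bounded diameter whose
halos are more than $4$ apart.

Away from the atypical cells, $0\le V\le2$. Apply Lemmas \ref{Lmarks} and
\ref{Lcomp} repeatedly, with $h=0$ and constant $v$. This gives
$F_{f_-}^t(0)\le V\le F_{f_+}^t(2)$ at distance more than $2t+2$ from these
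cells. Count the marks, let $f_\pm\to f$, and then let $t\to\infty$. We obtain
\be\label{rough}
a(f)-o(1)\le\Phi\le c(f)+o(1)\qquad\text{in probability.}
\ee

\subsubsection{Below the threshold}

Let $f<f_+<\fs(\xi)$, and choose $\xi<\xi'<\Gamma(f_+)$. Let $M$ be the bound
associated with cost $\xi'$, and take $\theta,\eps$ from Lemma \ref{Lcomp}.
Define $\hat h=\eps\lfloor(n_i-1)_+/\eps\rfloor$ on cell $i$. It vanishes on
typical cells. By (\ref{poisson}), the cost of $\hat h$ on one cell is
dominated by an exponential variable of rate $\rho$. Its cost on a region of
fixed diameter therefore exceeds $\xi'$ with probability at most
$e^{-\rho(\xi'-o(1))}$. By a union bound, with high probability this happens
nowhere.

For a set $\cS$ of cells, let $h_\cS$ be the restriction of $\hat h$ to $\cS$,
regarded as an excess on $\Rb^d$. Let $v_\cS$ be its field at $f_+$. If
$H(h_\cS)\le\xi'$, then $v_\cS$ tends to $a_+=a(f_+)$ at infinity, and we
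require the halo to contain $\{v_\cS>a_++\theta\}$. This is allowed, since for
a given diameter there are finitely many such $h_\cS$ up to translation. After
grouping, all sets have cost at most $\xi'$ with high probability.

Put $w=\max(a_+,v_\cS-\theta)$ on the halo of $\cS$, and $w=a_+$ elsewhere.
The ball of radius $2$ about any $x$ meets at most one halo, say that of
$\cS$. If it meets none, take $\cS=\emptyset$. On this ball
$v_\cS-\theta\le w\le v_\cS$ and $\hat h=h_\cS$. Lemma \ref{Lcomp}(ii) gives
\[
\hat T((1+\delta)w)(x)\le v_\cS(x)-\theta\le w(x).
\]
So $V\le w$, and $\Phi\le F_f(a_+)+o(1)$. Letting $f_+\downarrow f$ and using
(\ref{rough}), we find $\Phi\to a(f)$.

\subsubsection{Above the threshold}

Let $f>\fs(\xi)$. If $f>\fran$, then (\ref{rough}) suffices. Otherwise choose
$\fs(\xi)<f_1<f_-<f$. Theorem \ref{T3}(a) implies $\fs(\xi)\ge f_M$, so
$\Delta(f_-)>0$. By Lemma \ref{Lmono}, some $h$ with $H(h)<\xi$ ignites at
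$f_1$. Its field at $f_-$ is at least $b(f_1)>b(f_-)$, and hence at least
$c(f_-)$. Fix $y\in(b(f_-),c(f_-))$, and take $R\ge d$ from Lemma \ref{Linv}
at $f_-$. Choose $\eps$ so that Lemma \ref{Lcomp}(i) applies to the sequence
of Lemma \ref{Linv} and to the iterates $T_{f_-,h}^t0$.

Call an integer point \emph{hot} if $V\ge y$ within distance $R+1$ of it. For
some $t$, the function $v_t$ of Lemma \ref{Linv} is at least $y$ on $B_{R+2}$.
So if a hot point has no atypical cell within distance $R'=R+2+2t$, its
lattice neighbors are hot. Group the atypical cells, using halos that contain
their $R'$-neighborhoods. The integer points outside the halos form a
connected set, because for $d\ge2$ each halo is surrounded by a connected
shell of such points. If one of these points is hot, all of them are.

Let $R''$ be a large constant. Consider the event that $n_i\ge1+h_i$ for all
cells over $B_{R''}$. By (\ref{poisson}) and Jensen's inequality, its
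probability is at least $e^{-\rho(H(h)+o(1))}$. It has $e^{\rho(\xi+o(1))}$
independent translates, so with high probability one of them occurs. Around
that place $V\ge T_{f_-,h}^t0$ on $B_{R''-2t}$, for every $t$. If $R''$ was
chosen large enough, $V\ge y$ on a ball so large that it provides a hot point
outside the halos.

Thus $V\ge y$ except within a bounded distance of the atypical cells. Repeat
the argument for (\ref{rough}), starting from $y$ instead of $0$. As
$F_f^t(y)\to c(f)$, this gives $\Phi\to c(f)$ and proves Theorem \ref{T1}.

\subsection{The effectively random regime}

We prove Theorem \ref{T2}. Let $f\uparrow\fran$, and put
\[
\mu=1-F'(a)\sim\bigl[4\beta\chi(\fran-f)\bigr]^{1/2},\qquad
\nu=(\mu/D)^{1/2}.
\]
For $d\le7$ we must show that
$\Gamma\sim K_d^2\mu^4\nu^{-d}/(2a_\ast\beta^2)$. The substitution
$v=a+(\mu/\beta)W(\nu x)$ leads formally to $W=\cG(W^2+G)$, where $G$ is the
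rescaled excess. We first study this equation.

\subsubsection{The limiting equation}

We use the following fact several times. Let $\cR$ preserve positivity and
have norm $A$ from $L^2$ to $L^4$. Then
\be\label{small}
\phi\ge0,\ \ \|\phi\|_4\le\frac1{4A}\quad\Longrightarrow\quad
W=\cR W^2+\phi\ \text{ for some }W\ge0\text{ with }\|W\|_4\le2\|\phi\|_4 .
\ee
Indeed, the iterates starting from $0$ increase and obey this bound.

By the Hausdorff--Young and H\"older inequalities, a Fourier multiplier maps
$L^2$ to $L^4$ with norm at most $C$ times the $L^4$ norm of its symbol. For
$d\le7$ this applies to $\cG$. Take $\psi=\cG\zeta$, and let $G$ be a multiple
of $\psi$ with a fixed small $L^2$ norm. Solve $W=\cG(W^2+G)$ by
(\ref{small}). Then
$\|G\|_2\|\psi\|_2=\int(\zeta W-\psi W^2)\le I(\zeta)$, so $K_d>0$.

The next lemma combines the duality method of Baras and Pierre \cite{BP} with
the stability estimate of Crandall and Rabinowitz \cite{CR}.

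\begin{lemma}\label{Lsolve}
Let $G\ge0$ be continuous with compact support, and let $\|G\|_2<K_d$. Then
$W=\cG(W^2+G)$ has a solution $W\ge0$ with $\|W\|_4^2\le\frac97\|G\|_2$.
\end{lemma}

\begin{pf}
Assume $G\ne0$, and let $B$ be a closed ball containing its support. Consider
the functions in $C(B)$ that lie strictly below $W-\cG(\one_BW^2)$ for some
$W\in C(B)$. They form an open convex set. Suppose that $\cG G$ is not in it.
By the Hahn--Banach theorem there is a nonzero measure $\zeta\ge0$ on $B$ with
\[
\int W\,d\zeta-\int W^2\,\cG\zeta\le\int\cG G\,d\zeta
\qquad\text{for all }W\in C_c(\Rb^d).
\]
Let $\zeta_n=\vartheta_n*\zeta$, where the $\vartheta_n$ are even mollifiers.
Take $W=\vartheta_n*(\zeta_n/2\cG\zeta_n)$. Jensen's inequality shows that the
left side is at least
\[
I(\zeta_n)\ge K_d\|\cG\zeta_n\|_2\ge\frac{K_d}{\|G\|_2}\int\zeta_n\,\cG G .
\]
As $n\to\infty$ this is a contradiction.

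So some $\bar W\in C(B)$ satisfies $\bar W>\cG(\one_B\bar W^2+G)$ on $B$.
Iteration from $0$ gives a least solution of $W=\cG(\one_BW^2+G)$, bounded and
exponentially decaying, with $W<\bar W$ on $B$. There
$\bar W-W\ge\cG\bigl(2\one_BW(\bar W-W)\bigr)$. By the Schur test,
$\sqrt{2W}\,\cG\sqrt{2W}$ has norm at most $1$ on $L^2(B)$. Equivalently,
$2\int_BW\phi^2\le\int(|\nabla\phi|^2+\phi^2)$ for $\phi\in H^1$. Taking
$\phi=W^{3/2}$,
\[
2\int_BW^4\le\frac98\int\bigl(2W|\nabla W|^2+W^3\bigr)
=\frac98\int_B(W^4+GW^2).
\]
Hence $\|W^2\|_{L^2(B)}\le\frac97\|G\|_2$. The least solutions increase with
$B$, and we let $B\uparrow\Rb^d$.
\end{pf}

\subsubsection{Lower bound on the cost}

Fix a small $\eta$, and let $\beta'=(1+\eta)\beta$. For $f$ near $\fran$ and
small $w\ge0$,
\[
F(a+w)\le a+(1-\mu)w+\beta'w^2,\qquad F(a+w)\le a_\ast+\eta .
\]
Given $h$ with $H\le1$, put $g=\int_0^{a_\ast+\eta}h\,ds$. By (\ref{split}),
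\be\label{gbound}
\|Jg\|_2\le\sqrt{2(1+\eta)(a_\ast+\eta)H}+C_\eta H,\qquad
\|Jg\|_4+\|Jg\|_\infty\le C_\eta\sqrt H .
\ee
Let $\cR=\sum_{n\ge1}(1-\mu)^{n-1}J^n$. We claim that $h$ does not ignite if
$H$ is small and there is $w\ge0$, small in $L^4$, with
\be\label{super}
w\ge\cR(\beta'w^2+Jg)+Jg .
\ee
Here smallness does not depend on $f$. Indeed, $\cR g\le\cR Jg+Jg$, so
$\tilde w=\cR(\beta'w^2+g)$ is at most $w$. Also
$\tilde w=J\bigl((1-\mu)\tilde w+\beta'w^2+g\bigr)$. This shows that
$\tilde w$ is uniformly small and tends to $0$ at infinity. It then gives
$T_{f,h}(a+\tilde w)\le a+\tilde w$, so $v^h\le a+\tilde w$.

Since $J$ is $C^2$, we have $|\hat J(p)|\le C\min(1,|p|^{-2})$. Also
$1-\hat J(p)\ge\min(1,|p|^2)/C$. The symbol of $\cR$ is
$\hat J/(1-(1-\mu)\hat J)$.

Let $d\ge8$. This symbol is $\hat J(p)(1+|p|^{-2})$ times a uniformly bounded
function. By Sobolev's inequality, $(-\nabla^2)^{-1}$ maps $L^2$ to
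$L^{2d/(d-4)}$. As $2d/(d-4)\le4$, $J$ maps that space to $L^4$. So
$\cR:L^2\to L^4$ is bounded uniformly in $\mu$. By (\ref{small}) and
(\ref{gbound}), we can solve (\ref{super}) whenever $H$ is below a fixed
constant. This proves the theorem for $d\ge8$.

Let $d\le7$, and suppose that
$H\le(1-\eta_0)K_d^2\mu^4\nu^{-d}/(2a_\ast\beta^2)$ with $\eta_0>0$ fixed.
This bound tends to $0$. Write
\[
w(x)=\frac\mu{\beta'}W(\nu x),\qquad
Jg(x)=(1-\eta)\frac{\mu^2}{\beta'}G(\nu x).
\]
For small $\eta$ and then small $\mu$, (\ref{gbound}) gives $\|G\|_2<K_d$ and
$\|\mu G\|_4\le C_\eta\mu^{1-d/8}$. Inequality (\ref{super}) follows from
\be\label{super2}
W\ge\cG_\mu\bigl(W^2+(1-\eta)G\bigr)+\mu G ,
\ee
where $\cG_\mu$ has the symbol $\mu\hat J(\nu p)/(1-(1-\mu)\hat J(\nu p))$.
This symbol tends to $1/(1+|p|^2)$ and is bounded by $C/(1+|p|^2)$, which lies
in $L^4$. Hence $\cG_\mu\to\cG$ in norm from $L^2$ to $L^4$.

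Let $W_1$ be the solution from Lemma \ref{Lsolve}, and put
\[
\phi=\eta^{-1}\bigl(|(\cG_\mu-\cG)(W_1^2+G)|+\mu G\bigr).
\]
Then $\|\phi\|_4\to0$ uniformly in $h$, so (\ref{small}) gives a solution of
$W_2=\cG_\mu W_2^2+\phi$. By convexity of the square,
$W=(1-\eta)W_1+\eta W_2$ satisfies (\ref{super2}). Finally
$\|w\|_4=O(\mu^{1-d/8})$. So $h$ does not ignite, which is the lower bound.

\subsubsection{Upper bound on the cost}

Take $\zeta$ as in (\ref{Kd}), and let $\psi=\cG\zeta$. The derivatives of
$\psi$ up to third order are bounded by $C\psi$, since the kernel of $\cG$ has
this property away from the origin. Choose a continuous $G\ge0$ with compact
support such that $\int G\psi>I(\zeta)$. We can arrange that $\|G\|_2$ is as
close to $K_d$ as we wish. Write $G_\nu(x)=G(\nu x)$, and similarly for
$\psi,\zeta$. Put $g=\mu^2G_\nu/\beta$ and $h=(g/a)\one_{s\le a}$. Then
$H\le\|G\|_2^2\mu^4\nu^{-d}/(2a\beta^2)$. It remains to show that $h$ ignites
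for small $\mu$.

Suppose not, and let $w=v^h-a$. With $n(w)=F(a+w)-a-(1-\mu)w$, we have
$w=J\bigl((1-\mu)w+n(w)+g\bigr)$. Integrate against $\psi_\nu$ and expand
$J\psi_\nu$ by Taylor's formula. This gives
\be\label{test}
\int\bigl(n(w)+g\bigr)(1+o(1))\psi_\nu
=\mu\int w\,\bigl(\zeta_\nu+o(1)\psi_\nu\bigr),
\ee
with uniform errors. Fix $\eta$, and choose $\alpha>0$ so that
$n(w)\ge(1-\eta)\beta w^2$ for $w\le\alpha$ and $f$ near $\fran$.

We must control $Z=\{w>\alpha\}$. Apply Lemma \ref{Linv} at a fixed
$f_1<\fran$ with $b(f_1)<a_\ast+\alpha/4$. Since $h$ does not ignite,
$\{w>\alpha/2\}$ contains no ball of some fixed radius. So every point of $Z$
is within a fixed distance of a point where $w=\alpha/2$. By the Lipschitz
bound, $\alpha/4\le w\le\alpha$ on a ball of fixed radius about the latter
point. As $|\nabla\log\psi_\nu|\le C$, it follows that
\[
\int_Z\psi_\nu\le C\int_{Z^c}w^2\psi_\nu .
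\]
From $\sup v^h\le F(\sup v^h)+\sup g$ we get $v^h\le c+C\mu^2$. On $Z$ we also
have $v^h>b$, so $n(w)\ge-C\mu^2$ there. Dropping $Z$ from the terms of
(\ref{test}) that contain $w$ therefore loses at most
$C\mu\int_{Z^c}w^2\psi_\nu$. For small $\mu$ we obtain
\[
(1-o(1))\int g\psi_\nu
\le\int_{Z^c}\Bigl[\mu w\bigl(\zeta_\nu+o(1)\psi_\nu\bigr)
-(1-2\eta)\beta w^2\psi_\nu\Bigr]
\le\frac{\mu^2\nu^{-d}\,(I(\zeta)+o(1))}{(1-2\eta)\beta},
\]
by maximizing over $w$ at each point. Thus
$\int G\psi\le I(\zeta)/(1-2\eta)$, which is false for small $\eta$. This
proves Theorem \ref{T2}.

\subsection{The effectively metric regime}

We prove Theorem \ref{T3}, beginning with (a). Let $f\downarrow f_M>0$, and
put
\[
\omega(s)=\int_a^c\one\{s\le F(v)\}\,dv=\bigl(c-\max(a,Q(s))\bigr)_+ .
\]
Then $\int_0^1\omega^2=S$. The idea is that a front of radius $r$ needs a push
$(d-1)\sigma/r-\Delta$, and that an excess supplies the push
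$\int h\omega\,ds$. We shall prove that
\be\label{Lambda}
\Gamma(f)\sim\frac{\Lambda(\sigma)}{2S},\qquad
\Lambda(\sigma)=\int_{|x|\ge1}
\Bigl(\frac{(d-1)\sigma}{|x|}-\Delta\Bigr)_+^2dx .
\ee
Evaluating the integral gives the two formulas of the theorem.

\subsubsection{An isoperimetric inequality}

Let $\Pi(z)=\int_a^z(Q(s)-s)\,ds$. This potential has nondegenerate wells at
$a$ and $c$, with $\Pi(c)=-\Delta$. For $z:\Rb^d\to[a,1)$, equal to $a$
outside a compact set, define
\[
E(z)=\frac14\iint J(x-y)\bigl(z(x)-z(y)\bigr)^2+\int\Pi(z).
\]
Let $b'=(a+b)/2$, and let $A$ be any measurable set between $\{z>b'\}$ and
$\{z\ge b'\}$. Put $E^+=E(z)+\Delta|A|$ and $\bar z=a+(c-a)\one_A$. Then
$\Pi(z)+\Delta\one_A\ge(z-\bar z)^2/C$, uniformly near $f_M$. The first term
of $E$ controls $\|Jz-z\|_2^2$. Hence
\be\label{coerc}
\|z-\bar z\|_2^2+\|Jz-\bar z\|_2^2\le CE^+ .
\ee
Let $P(\tau)$ be the perimeter of a ball of volume $\tau$. The next lemma is a
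form of the sharp interface bound for nonlocal energies. Its proof uses
convexity in the positions of the levels, an idea found in \cite{AB,EK}.

\begin{lemma}\label{Liso}
For each $\eta>0$ there is $\tau_0$ such that $E^+\ge(1-\eta)\sigma P(|A|)$
whenever $|A|\ge\tau_0$ and $f$ is close enough to $f_M$.
\end{lemma}

\begin{pf}
Write $Y_{ss'}=Y(s)-Y(s')$. The front equation reads
$Q_M(s)=a_M+\int_{a_M}^{c_M}\bar j(Y_{ss'})\,ds'$. Integrate over $s<y$ and
use $\bar j(t)+\bar j(-t)=1$. For $a_M\le y\le c_M$ this gives
\[
\Pi_M(y)=\int_{a_M}^y\!\int_y^{c_M}\bar j(Y_{ss'})\,ds'\,ds .
\]
Fix a small $\alpha$, and let $\mathcal I=[a_M+\alpha,c_M-\alpha]$. For $f$
near $f_M$ we have $\Pi\ge(1-\alpha)\Pi_M$ on $\mathcal I$. Put
$A_s=\{z>s\}$, and decompose both terms of $E^+$ into levels. We get
\[
E^+\ge(1-\alpha)\iint_{s<s',\ s,s'\in\mathcal I}
\Bigl[\int_{A_{s'}}J\one_{A_s^c}+\bar j(Y_{ss'})\,|A_s\setminus A_{s'}|\Bigr].
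\]
By the Riesz rearrangement inequality \cite{LL}, the bracket does not increase
when $A_s$ and $A_{s'}$ are replaced by concentric balls of the same volumes.
Let their radii be $r\ge r'$, and put $e(t)=\int_t^\infty\bar j$. The
complement of $B_r$ contains every outer tangent half-space, so
$J\one_{B_r^c}(t)\ge\bar j(r-t)$. The bracket is therefore at least
\[
d|B_1|(r'-1)_+^{d-1}\bigl[e(r-r')+(r-r')\bar j(Y_{ss'})\bigr]
\ge d|B_1|(r'-1)_+^{d-1}\gamma(Y_{ss'}).
\]
The last step holds because the convex function $e(t)+t\,\bar j(t_0)$ has its
minimum $\gamma(t_0)$ at $t=t_0$.

We may assume that $E^+\le\sigma P(|A|)$. Then (\ref{coerc}) gives
$|A_{c_M-\alpha}|\ge|A|-C_\alpha P(|A|)$. So
$d|B_1|(r'-1)_+^{d-1}\ge(1-\alpha)P(|A|)$ when $|A|$ is large. Integrate over
$s<s'$ and take $\alpha$ small. By (\ref{sigma}), the lemma follows.
\end{pf}

\subsubsection{Lower bound on the cost}

Let $h$ ignite. Put $z_n=F(T_{f,h}^na)$, and interpolate linearly to real
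times. The functions $z_t$ increase from $z_0=a$, and each equals $a$ outside
a compact set. Their limit is at least $b$, by Lemma \ref{Lmono}. So for every
$\tau>0$ there is a time $t$ at which $z_t$ admits a set $A$ as above with
$|A|=\tau$.

Put $g_t=\int_0^{z_t}h\,ds$ and $\bar g=\int_0^1h\,ds$. For $n\le t\le n+1$,
\[
Q(z_t)\le Q(z_{n+1})=Jz_n+Jg_n\le Jz_t+Jg_t .
\]
Therefore
$\frac d{dt}E(z_t)=\int(Q(z_t)-Jz_t)\dot z_t\le\int g_t\,J\dot z_t$, and
\[
E(z_t)\le\iint h\,\omega_t,\qquad
\omega_t(x,s)=\int_0^t\one\{s\le z_{t'}(x)\}\,J\dot z_{t'}(x)\,dt'\le1 .
\]
When $s\le z_{t'}(x)$, we have $Jz_{t'}(x)\ge Q(s)-J\bar g(x)$. As $Jz_{t'}$
increases from $a$ to $Jz_t$,
\[
\omega_t\le\bigl(Jz_t-\max(a,Q(s))\bigr)_++J\bar g
\le\omega(s)\one_A+|Jz_t-\bar z|+J\bar g .
\]
Use this bound against $h'$, and the bound $\omega_t\le1$ against $h''$. By
(\ref{split}) and (\ref{coerc}),
\[
\iint h'\,|Jz_t-\bar z|\le\eta E^++C_\eta H,\qquad
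\iint h'\,J\bar g\le\|h'\|_2^2+\|h''\|_1\le C_\eta H .
\]
With $p(x)=\int h'(x,s)\omega(s)\,ds$, we conclude that
\[
\int_Ap\ge(1-\eta)E^+-\Delta|A|-C_\eta H .
\]

Let $p^\ast$ be the decreasing rearrangement of $p$ on $(0,\infty)$, and put
$q=(1-\eta)^2\sigma P'-\Delta$. Apply Lemma \ref{Liso}, and enlarge $C_\eta$
to cover $\tau<\tau_0$. Then
\[
\int_0^\tau p^\ast\ge\int_0^\tau q-C_\eta(1+H)\qquad\text{for all }\tau>0 .
\]
The function $\phi=\min(q_+,\eta/C_\eta)$ is nonincreasing and has bounded
support. Integration against $-d\phi$ gives
$\int p^\ast\phi\ge\int\phi^2-\eta(1+H)$. Hence
\[
2(1+\eta)SH\ge\|p\|_2^2\ge2\int p^\ast\phi-\int\phi^2
\ge\int\phi^2-2\eta(1+H).
\]
For a ball of radius $r$ we have $P'=(d-1)/r$. So
$\int\phi^2=\Lambda((1-\eta)^2\sigma)+O_\eta(1)$. Let $\Delta\to0$ and then
$\eta\to0$. This is the lower bound in (\ref{Lambda}).

\subsubsection{Upper bound on the cost}

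Fix $\eta>0$, and take
\[
h(x,s)=\frac{p(|x|)\,\omega(s)}S+\frac{\one_{|x|\le r_0}}f,\qquad
p(r)=\min\Bigl\{1,\Bigl(\frac{(1+\eta)(d-1)\sigma}r-\Delta\Bigr)_+\Bigr\}.
\]
Its cost is at most $\Lambda((1+\eta)\sigma)/(2S)+C(r_0)$. It suffices to find
$r_0$ for which $h$ ignites at all $f$ near $f_M$. If there is none, ignition
fails along a sequence with $r_0\to\infty$ and $f\downarrow f_M$.

Write $v=v^h=Ju$, where $u=\int_0^{F(v)}(1+h)\,ds$. The function $u$ is radial
and nonincreasing, is at least $1$ on $B_{r_0}$, and tends to $a$. Put
$w=\min(u,c)$, so that $w\ge F(Jw)$. Let $X(s)$ be its level radii. Fix
$b''\in(b_M,c_M)$, and put $r=X(b'')\ge r_0$.

\emph{The shape of the front.} By Helly's theorem, $w(r+\cdot)$ has a
subsequential limit $\tilde U$. It is nonincreasing, has values in
$[a_M,c_M]$, and satisfies $\tilde U\ge F_M(j*\tilde U)$. Its left limit is at
least $b''$, and hence equals $c_M$. Its right limit is some $y\le b''$. At
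the position of level $s$ we have $j*\tilde U\le Q_M(s)$. The one-dimensional
form of (\ref{curv}) then gives
\[
\Pi_M(y)=\int_y^{c_M}(s-Q_M(s))\,ds\le0 .
\]
This forces $y=a_M$ and equality at almost every level. So
$\tilde U=F_M(j*\tilde U)$, and $\tilde U$ is a translate of $U$. Thus
$X(s)-X(s')\to Y(s)-Y(s')$ almost everywhere.

\emph{Cutting off the tails.} By monotonicity, we can choose $r_-<r<r_+$, with
$r^{2/3}\le|r_\pm-r|\le2r^{2/3}$, such that $w$ varies by $O(r^{-2/3})$ on
$[r_\pm-1,r_\pm+1]$. Put $y_\pm=w(r_\pm)$. Then $y_-\to c_M$ and
$y_+\to a_M$. Moreover,
\[
y_-\ge F(y_-)-O(r^{-2/3}),\qquad y_+\le F(y_+)+O(r^{-2/3}).
\]
The second inequality uses $r_+>r_0$ and $p(r_+)=O(1/r)$. Since $F'<1$ at
$a_M$ and $c_M$, both $c-y_-$ and $y_+-a$ are $O(r^{-2/3})$.

Let $\tilde w$ be $w$ clipped to $[y_+,y_-]$. For $s$ in this interval,
$v(X(s))\ge J\tilde w(X(s))$ unless $X(s)>r_+-1$. The exceptional levels have
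measure $O(r^{-2/3})$, and the error there is $O(r^{-2/3})$. By (\ref{curv}),
(\ref{kappa}) and dominated convergence,
\be\label{need}
\int_{y_+}^{y_-}\bigl(s-v(X(s))\bigr)\,ds\le\frac{(d-1)\sigma+o(1)}r .
\ee

\emph{The push.} Let $\Omega(z)=\int_0^z\omega$. Just outside $X(s)$ we have
$u\le s$. So $z=F(v(X(s)))$ satisfies $z+p(r_+)\Omega(z)/S\le s$. As $Q$ is
smooth on $[a,c]$, uniformly near $f_M$,
\[
v(X(s))=Q(z)\le Q(s)-\frac{p(r_+)}S\,\Omega(s)Q'(s)+O(r^{-2}).
\]
Now $\int_a^c\Omega Q'=\int_a^c\Omega(F(v))\,dv=S$. Also $s-Q(s)$ vanishes at
$a$ and $c$, so its integral over $[y_+,y_-]$ is $\Delta+O(r^{-4/3})$. The
left side of (\ref{need}) is therefore at least
\[
\Delta+p(r_+)-o(1/r)\ge\frac{(1+\eta)(d-1)\sigma-o(1)}r .
\]
This contradicts (\ref{need}), and proves part (a).

\subsubsection{Fronts that need no initial excitation}

We turn to (b). Since $\int_0^\infty(1-\Psi)=m/\kbar$, we have
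$\int_0^1(\Psi(v)-v)\,dv\ge\frac12-m/\kbar$. So $\kbar>2m$ implies that $F_0$
has three fixed points and that $\Delta(0)>0$.

By Lemma \ref{Linv} at $f=0$, there is a ball $B$ such that any field that is
at least $1$ on $B$ is everywhere at least $c(0)>a_\ast$. For $f>0$, take
\[
h(x,s)=M\max(s,f)^{1/m-1}\,\one_B(x).
\]
Its cost is bounded uniformly in $f$, because $s^{1/m-1}\log(1/s)$ is
integrable. For $z\ge f$ we have $\int_0^zh\,ds\ge Mz^{1/m}$ on $B$. Moreover,
$\Psi(v)^{1/m}\ge v/C$ on $[0,1]$, and $J\one_B\ge1/C$ on $B$. So
$y=\inf_Bv^h>0$ satisfies $y\ge MC^{-2}\min(y,1)$. If $M>C^2$, then $y\ge1$
and $h$ ignites. This proves Theorem \ref{T3}.

\subsection{Comparison with the heuristic curve and the cultures}

For a planar network, inverting Theorems \ref{T2} and \ref{T3}(a) gives
\[
\fran-\fs(\xi)\sim\frac1{4\beta\chi}
\Bigl(\frac{2a_\ast\beta^2\,\xi}{K_2^2D}\Bigr)^{2/3}\quad(\xi\to0),\qquad
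\log\bigl(\fs(\xi)-f_M\bigr)\sim-\frac{S_M\,\xi}{\pi\sigma^2}
\quad(\xi\to\infty).
\]
The scaling variable $\xi$ of \cite{TE} is thus the right one, but both
limiting laws change. A nucleus of fixed radius gives $\xi^{1/2}$. A nucleus
that spreads over the length $(\fran-f)^{-1/4}$ gives $\xi^{2/3}$. At the
other end, a critical disk need not be ignited all at once. It can be grown,
at a cost that is only logarithmic in its radius.

The cultures quoted in \cite{TE} have $\kbar$ between $60$ and $150$. Without
drugs, $m\approx15$, so $\kbar>2m$ and part (b) of Theorem \ref{T3} applies.
In the limit, any fixed $f>0$ then ignites a graph larger than
$\exp(\xi_0N_\lambda)$. With weakened synapses, $m\approx80$, which exceeds
$\kbar/2$. Replacing $\Psi$ by a step at $m/\kbar<1$ suggests
$f_M\approx2m/\kbar-1>0$, the same value as the spreading threshold of
\cite{FS}.

Our theorems are limits at fixed $\kbar$, $m$ and finite $\xi$, for links of
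bounded range. They give no error estimate at experimental values of
$N_\lambda$. They hold unchanged for undirected graphs, because the links
enter only through Lemma \ref{Lmarks}, whose proof examines each pair of nodes
at most once.

\end{document}
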